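\documentclass[aps,prl,floatfix,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{Optimal shortcuts through higher dimensions and exponentially more efficient optical Toffoli gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiply-controlled gates dominate the cost of many quantum circuits. Borrowing extra levels of the information carriers reduces the $N$-qubit Toffoli to $2N{-}3$ two-body gates, and led to a three-photon gate with success probability $1/72$. The best ancilla-free optical gates since then reach $1/57$ and decay as $4^{-N}$. Here we prove that $2N{-}3$ is the exact minimum, for carriers of any dimension and any number of ancillas. We then raise the optical success probability exponentially. Leaving each output photon in a four-level space gives an exact gate, without ancilla photons or feed-forward, that succeeds with probability $\frac12(1+2^{2/N})^{-N}$. This is $1/34.6$ for three qubits and scales as $2^{-N}$. Adding one laser pulse and allowing a worst-case error $\epsilon$ removes the exponential decay altogether: the success probability becomes $\exp[-O(\sqrt{N\ln(1/\epsilon)})]$.
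\end{abstract}

\maketitle

Useful quantum algorithms call for logic that is conditioned on many qubits at once, while hardware supplies interactions between only two. The cost of bridging this gap limits which circuits can be built. Where entangling gates are deterministic, the cost is their number. In linear optics it is the probability that the whole circuit succeeds.

Physical carriers usually have more than two levels, and the spare ones can lower both costs. Ralph, Resch and Gilchrist\cite{ralph} showed this for the Toffoli gate. Lanyon \emph{et al.}\cite{lanyon} extended the method to controlled unitaries and demonstrated it with photons. In this paper we show that their Toffoli gate count is optimal, and that their success probability, along with its later ancilla-free improvements, is far from optimal. All results are analytical and assume ideal components.

We consider the gate with $n$ controls on $N{=}n{+}1\ge2$ qubits,
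\begin{equation}
U_\theta=I+\lambda\,|\mathbf{1}\cdots\mathbf{1}\rangle\langle\mathbf{1}\cdots\mathbf{1}|,
\quad \lambda=e^{i\theta}-1\neq0 .
\end{equation}
The case $\theta{=}\pi$ is the Toffoli-sign gate (\textsc{ts}), which becomes the Toffoli when the target is placed between two Hadamards. Other angles give the multiply-controlled phase gates from which controlled unitaries are built.

The shortcut of Refs.~\cite{ralph,lanyon} realises the \textsc{ts} with $2n{-}1=2N{-}3$ two-body gates. Replacing its central gate by a controlled phase gives any $U_\theta$ at the same cost. Later work reached this count with qutrits alone\cite{nikolaeva,review}. The lower bounds known to us leave a gap. Connecting the carriers takes $N{-}1$ gates, and letting every input influence every output takes $2N{-}4$ for $N\ge4$, by the gossip theorem\cite{gossip}. The bound of $2N$ \textsc{cnot}s\cite{shende} is specific to qubits.

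Our first result closes the gap. \emph{Any fixed sequence of one- and two-carrier operations that implements $U_\theta$ contains at least $2N{-}3$ two-carrier operations.} The carriers may have any dimension and the operations may be arbitrary quantum channels. Any number of ancillas may be supplied in a product state and discarded afterwards. For the \textsc{ts} the bound survives any worst-case trace-distance error below $(2-\sqrt2)/4\approx0.146$. The proof reduces the problem to no-cloning (see supplementary material). Further savings must therefore come from outside this model, for example from feed-forward between carriers\cite{ionicioiu} or from post-selection.

Post-selection is the natural setting for linear optics. Each qubit is one photon in two modes, or rails, and a run is kept only if every output qubit holds one photon. The three-qubit gate of Refs.~\cite{ralph,lanyon} succeeds with probability $1/72$. Fiur\'a\v{s}ek's earlier ring interferometer\cite{fiurasek} gives $1/133$, and Liu, Wei and Kwek\cite{lwk} report $1/64$ by accepting several output patterns. The highest ancilla-free value that we know of is $1/57$, due to Kieling, O'Brien and Eisert\cite{kieling}. De Gliniasty \emph{et al.}\cite{gliniasty} extended that design to all $N$, obtaining for the \textsc{ts}
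\begin{equation}
p_{\rm prev}=\Big(1+2^{2/N}+2^{1+1/N}\cos\frac{\pi}{N}\Big)^{-N}\sim\tfrac12\,4^{-N}.
\label{eq:prev}
\end{equation}

Much of this loss arises when the enlarged mode space is contracted back to two rails per photon. We omit the contraction. Our layout is the ring of Ref.~\cite{fiurasek}, but we keep \emph{both} outputs of every recombining beamsplitter and select on their parity. Parity correlations of this kind were found by Yurke and Stoler\cite{yurke} for particles from independent sources.

Photon $j$ first meets a beamsplitter with real amplitudes $t$ and $r$, the same for both rails. The transmitted beam goes to station $j$. The reflected beam passes a filter that admits only logical $\mathbf 1$ (a polariser, for polarisation qubits), acquires a phase $\phi$, and goes to station $j{+}1$ modulo $N$. Each station mixes its two beams on a 50:50 beamsplitter with output ports $\sigma=\pm1$. The input modes transform as
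\begin{align}
a^\dagger_{j,0}&\to \frac{t}{\sqrt2}\sum_\sigma b^\dagger_{j,0,\sigma}+r\,e_j^\dagger ,\nonumber\\
a^\dagger_{j,1}&\to \frac{1}{\sqrt2}\sum_\sigma\big(t\,b^\dagger_{j,1,\sigma}+\sigma re^{i\phi}\,b^\dagger_{j+1,1,\sigma}\big),
\end{align}
where $e_j$ is the mode rejected by the filter. These images are orthonormal because $\sum_\sigma\sigma=0$. A photon leaving a station is a four-level system, consisting of a qubit and a port label.

One photon can leave every station in only two ways: all photons are transmitted, or all are reflected. The second requires the input $x=\mathbf 1\cdots\mathbf 1$. The logical values are unchanged in both cases, so the amplitude for ports $\sigma_1,\dots,\sigma_N$ is
\begin{equation}
2^{-N/2}\Big(t^N+r^Ne^{iN\phi}\prod_j\sigma_j\prod_jx_j\Big).
\end{equation}
Choose $t^{-2}=1+|\lambda|^{2/N}$ and $e^{iN\phi}=\lambda/|\lambda|$, so that $r^Ne^{iN\phi}=\lambda t^N$. Accept a coincidence when $\prod_j\sigma_j=1$. Any input then evolves as
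\begin{equation}
|\psi\rangle\to \frac{t^N}{2^{N/2}}\;U_\theta|\psi\rangle\otimes\sum_{\prod\sigma_j=1}|\sigma_1\cdots\sigma_N\rangle .
\end{equation}
The labels factor out, and all $2^{N-1}$ accepted patterns apply the same gate with no correction. \emph{The ring implements $U_\theta$ exactly, with success probability}
\begin{equation}
p_{\rm ring}=\tfrac12\big(1+|\lambda|^{2/N}\big)^{-N}.
\label{eq:ring}
\end{equation}

\begin{table}
\caption{Success probabilities of exact, ancilla-free $N$-photon Toffoli gates. The last column bounds every bypass network.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & Ref.~\cite{lanyon} & Eq.~(\ref{eq:prev}) & This work & Eq.~(\ref{eq:upper})\\
\hline
3 & 1/72 & 1/56.9 & 1/34.6 & 1/17.3\\
4 & & 1/281 & 1/67.9 & 1/34.0\\
5 & & 1/1273 & 1/134 & 1/67.1\\
6 & & 1/5521 & 1/266 & 1/133\\
10 & & $6.0{\times}10^{-7}$ & $2.4{\times}10^{-4}$ & $4.8{\times}10^{-4}$
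\end{tabular}
\end{ruledtabular}
\end{table}

For the \textsc{ts}, $|\lambda|=2$ and $p_{\rm ring}\sim\frac14 2^{-N}$, roughly the square root of Eq.~(\ref{eq:prev}). The advantage begins at three qubits (Table~\ref{tab}), where six beamsplitters, three polarisers and one stable phase more than double the success probability of Ref.~\cite{lanyon}. The value $2.89\%$ also exceeds the $2.7\%$ obtained with the help of auxiliary single-photon input\cite{baldazzi}. It is slightly below the input-averaged $1/30$ reported in Ref.~\cite{liuwei}, which uses two ancilla photons and feed-forward.

The price is that each qubit leaves by one of two ports. One-qubit gates and measurements are applied identically to both, and the parity is read from the same detector clicks that establish the coincidence. To use the gate inside a general circuit one needs a non-demolition measurement, as with other coincidence gates. That measurement can also locate the port, so that a switch can return the photon to a single path.

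Little more can be gained within the established family of designs. In the gates of Refs.~\cite{lanyon,fiurasek,kieling,gliniasty}, and in ours, one rail of each qubit never mixes with the other qubits. We call an ancilla-free interferometer of this kind a bypass network. \emph{With any number of output ports and any set of accepted patterns, a bypass network that implements the} \textsc{ts} \emph{has}
\begin{equation}
p\le\big(1+2^{2/N}\big)^{-N}=2p_{\rm ring}.
\label{eq:upper}
\end{equation}
For $N{=}2$ this is the familiar $1/9$. With only one port per qubit we prove $p\le16^{1-N/3}\approx16\times2.52^{-N}$, so the extra output dimensions are necessary for the $2^{-N}$ scaling (see supplementary material).

The exponential decay can be overcome by adding classical light and tolerating a small error. The phase applied by $U_\theta$ depends only on whether the number $s$ of logical zeros vanishes. That condition is well approximated by a polynomial in $s$ of degree about $\sqrt N$. We therefore separate the symmetric mode $c=N^{-1/2}\sum_ja_{j,0}$ of the $\mathbf 0$ rails, and leave all orthogonal modes untouched. Mode $c$ is mixed with part of a laser pulse and sent to $M$ photon counters, and another part of the pulse takes its place. When each counter registers one photon and the dump ports are empty, the coincidence amplitude is a function of $s$ that we can program through the splitting ratios. Its cost is exponential in $M$, and $M$ need only be proportional to the degree of the polynomial.

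Building a polynomial from one detected photon per factor is an established method for single modes\cite{dakna,arzani}. Approximation is also known to cheapen large Toffoli gates in a different cost model\cite{gosset}. Here the two ideas give the following. \emph{For any $\theta$ and $2^{-N}\le\epsilon\le1/3$, there is a passive network, whose only non-vacuum ancilla is one coherent state, that applies under post-selection an operator $\sqrt p\,\tilde U$ with}
\begin{equation}
\|\tilde U-U_\theta\|\le\epsilon,\qquad p\ge e^{-C\sqrt{N\ln(1/\epsilon)}},
\label{eq:laser}
\end{equation}
\emph{where $C$ is an absolute constant.} The error is in operator norm, so it covers every input, including $|\mathbf 1\cdots\mathbf 1\rangle$. Each input succeeds with probability at least $(1-\epsilon)^2p$. The outputs are ordinary two-rail qubits and no feed-forward is used. For the \textsc{ts}, the exponent is optimal up to a constant among gates that act only through mode $c$, provided $\ln(1/\epsilon)=o(N)$ (see supplementary material).

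Eq.~(\ref{eq:laser}) is a statement about scaling. It requires number-resolving detection, and with our unoptimised constants it overtakes the ring only at sizes far beyond present experiments. Near-deterministic gates are possible with non-classical ancillas and feed-forward\cite{klm}. To our knowledge, this is the first Toffoli gate to avoid exponential decay with neither.

We have shown that the shortcut through higher dimensions uses the fewest possible two-body gates, and that its optical success probability improves exponentially when the photons stay in the larger space. The three-photon ring needs only standard components. It remains open whether the factor of two in Eq.~(\ref{eq:upper}) can be closed, and whether ancilla-free networks that mix both rails can do better.

\bigskip
\noindent\textbf{Supplementary material}.

\medskip
\noindent\emph{The gate count.} Qubit $j$ enters and leaves on carrier $j$. Suppose a circuit for $U_\theta$ has at most $2N{-}4$ two-carrier operations. Cut it in time so that each half has at most $N{-}2$. For each half, form the graph on all carriers whose edges are its two-carrier operations. Connecting $N$ vertices takes $N{-}1$ edges, so neither graph has all the data carriers in one component.

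Some pair of data carriers is separated in both graphs. To see this, take a pair separated in the first. If it is joined in the second, take a third data carrier outside that component. This carrier is separated from both members of the pair in the second graph, and from at least one in the first. Call the resulting pair $i,j$, and set all other inputs to $|\mathbf 1\rangle$. The circuit now applies a controlled phase $\theta$ to the states $\varphi$ of $i$ and $\psi$ of $j$.

At the cut the state is a product $\alpha(\varphi)\otimes\beta(\psi)$. Here $\beta$ describes the component of $j$ in the first graph, and $\alpha$ describes all other carriers. Let $J$ be the component of $j$ in the second graph, and $L$ its complement, which contains $i$. The second half acts separately on $L$ and $J$. Writing subscripts for reduced states, output $i$ depends only on $\alpha_L(\varphi)\otimes\beta_L(\psi)$, and output $j$ only on $\alpha_J(\varphi)\otimes\beta_J(\psi)$.

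Now define a channel on the single qubit $\psi$. Prepare $\beta(\psi)$, append the fixed state $\alpha_L(|+\rangle)\otimes\alpha_J(|\mathbf 0\rangle)$, and run the second half. Output $j$ is what the original circuit gives for $\varphi=|\mathbf 0\rangle$, namely $\psi$ itself. Output $i$ is what it gives for $\varphi=|+\rangle$. For $\psi=|z\rangle$, $z\in\{0,1\}$, this is $(|\mathbf 0\rangle+e^{i\theta z}|\mathbf 1\rangle)/\sqrt2$, which depends on $z$. But a channel that returns every $\psi$ intact has a dilation $|\psi\rangle\to|\psi\rangle|\eta_\psi\rangle$, and linearity forces $\eta_\psi$ to be constant. This contradiction proves the bound. The same obstruction to one round of communication underlies position verification against unentangled attackers\cite{position}.

For $\theta{=}\pi$, suppose instead that every output is within trace distance $\epsilon$ of the ideal one. Measure both outputs of the new channel in the $|\pm\rangle$ basis. Output $i$ identifies an input $|z\rangle$, and output $j$ identifies an input $|y\rangle\in\{|+\rangle,|-\rangle\}$, each with probability at least $1-\epsilon$. Together they define a measurement $\{E_{zy}\}$ on one qubit with
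\begin{equation}
4(1-\epsilon)\le\sum_{z,y}\mathrm{Tr}\,E_{zy}\big(|z\rangle\langle z|+|y\rangle\langle y|\big)\le2+\sqrt2 .
\end{equation}
The last step holds because each bracket has norm $1+1/\sqrt2$ and $\sum\mathrm{Tr}\,E_{zy}=2$. Hence $\epsilon\ge(2-\sqrt2)/4$.

\medskip
\noindent\emph{Bypass networks.} Each qubit has an active rail, which may be either logical rail, and an idle rail. It has any number of output ports, each with an active and an idle mode. The idle mode of port $o$ receives light only from its own qubit's idle rail, with amplitude $d_o$. The active mode receives light only from active rails, with an arbitrary amplitude $B_{ok}$ from qubit $k$. A pattern is a choice of one port per qubit. It may be accepted if it applies a nonzero multiple of the \textsc{ts}, up to one-qubit phase shifts that can depend on the pattern.

Summing over the ports $o$ of qubit $j$, put
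\[
X_j=\sum_o|B_{oj}|^2,\qquad Y_j=\sum_o\sum_{k\ne j}|B_{ok}|^2 .
\]
Each column of $B$ has norm at most one, so $\sum_j(X_j+Y_j)\le N$.

Fix an accepted pattern and index its ports by their qubits. Let $S$ be the set of occupied active rails of a logical input. Its amplitude is $\per(B_S)\prod_{j\notin S}d_j$, where $B_S$ is the principal submatrix on $S$. Taking $S=\emptyset$ shows that the pattern has probability $q=\prod_j|d_j|^2$. Absorb the allowed phase shifts into the $d_j$. Then
\[
F(S)=\per(B_S)\Big/\prod_{j\in S}d_j
\]
is the sign that the gate gives to $S$ relative to $\emptyset$. In particular $|B_{jj}|=|d_j|$. We claim that some $N$-cycle $\tau$ satisfies
\begin{equation}
\prod_j|B_{j,\tau(j)}|^2\ge4q .
\label{eq:cycle}
\end{equation}
Let $S_*$ be the set belonging to the input $\mathbf 1\cdots\mathbf 1$.

Suppose first that $S_*\ne\emptyset$, say $1\in S_*$. Then $F=1$ except that $F(S_*)=-1$. Draw an edge $k\to j$ whenever $j\neq k$ and $B_{jk}\ne0$. This graph has no directed cycle within $\{2,\dots,N\}$. Otherwise a shortest such cycle, on a set $S$, would have no chords. Then $\per(B_S)$ would be $\prod_{j\in S}d_j$ plus one nonzero term, contradicting $F(S)=1$.

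Every contributing permutation therefore consists of one cycle through $1$, possibly trivial, together with fixed points. For $T\subseteq\{2,\dots,N\}$, let $G(T)$ be the sum of the products of entries along all cycles with vertex set $T\cup\{1\}$, divided by $\prod_{j\in T\cup\{1\}}d_j$. Then $F(T\cup\{1\})=\sum_{T'\subseteq T}G(T')$, and inclusion--exclusion gives
\[
G(\{2,\dots,N\})=\sum_T(-1)^{N-1-|T|}F(T\cup\{1\})=\pm2 .
\]
An acyclic graph has at most one path through all its vertices, so exactly one $N$-cycle contributes. This proves Eq.~(\ref{eq:cycle}) with equality.

If $S_*=\emptyset$, then $F(S)=-1$ for all nonempty $S$. Hence $B_{jj}=-d_j$ and $B_{jk}B_{kj}=-2d_jd_k$ for all $j\ne k$. The products along any $N$-cycle and along its reverse multiply to a number of modulus $2^Nq$. One of them has squared modulus at least $2^Nq\ge4q$, which again gives Eq.~(\ref{eq:cycle}).

Different patterns supply different terms in the expansions of $\prod_jX_j$ and $\prod_jY_j$. Summing over accepted patterns gives $p\le\prod_jX_j$ and $4p\le\prod_jY_j$. By the inequality of arithmetic and geometric means,
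\[
p^{1/N}+(4p)^{1/N}\le\frac1N\sum_j(X_j+Y_j)\le1,
\]
which is Eq.~(\ref{eq:upper}).

Now let there be one port per qubit and $N\ge3$, so that $p=\prod_jy_j$ with $y_j=|d_j|^2\le1$. If $S_*\ne\emptyset$, number the qubits so that the cycle is $1\to2\to\dots\to N\to1$. Acyclicity gives $B_{j,j+1}=0$ for $2\le j<N$. The block $Q$ of $B$ on $\{j,j{+}1\}$ is a contraction, and $\det(I-Q^\dagger Q)\ge0$ reads $|B_{j+1,j}|^2\le(1-y_j)(1-y_{j+1})$. Thus $4p\le\prod_{j=3}^{N-1}(1-y_j)^2$, and
\[
4p^3\le\prod_{j=3}^{N-1}\big[y_j(1-y_j)\big]^2\le16^{3-N}.
\]
If $S_*=\emptyset$, then
\[
N\ge\sum_{j\ne k}|B_{jk}|^2\ge2\sum_{j\ne k}|d_jd_k|\ge2N(N-1)p^{1/N},
\]
so $p\le4^{-N}$. In both cases $p\le16^{1-N/3}$.

\medskip
\noindent\emph{The laser-assisted gate.} We use one published result\cite{nisan,bcwz}. For $2^{-N}\le\epsilon\le1/3$, the least degree of a real polynomial within $\epsilon$ of $\delta_{s,0}$ at $s=0,1,\dots,N$ is $\Theta(\sqrt{N\ln(1/\epsilon)})$. Degree $N$ always suffices for zero error.

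Choose a polynomial $g$ of this kind with error $\epsilon/4$ and degree $K=O(\sqrt{N\ln(1/\epsilon)})$, where $1\le K\le N$. Put $h=1+\lambda g$. On an input with $s$ zeros, $h(s)$ is within $\epsilon/2$ of the eigenvalue of $U_\theta$, so $|h(s)|\le2$. We will obtain error $\epsilon$ with
\begin{equation}
p\ge75^{-M},\qquad M=\big\lceil13K+3\ln(16/\epsilon)\big\rceil,
\label{eq:M}
\end{equation}
which implies Eq.~(\ref{eq:laser}).

Let an operator $W$ act on mode $c$ alone. The $\mathbf 1$ rails are untouched, so requiring one photon per qubit forces the logical output to equal the logical input $x$. The $\mathbf 0$ rails hold exactly $s$ photons, so the reduced state of $c$ is diagonal in photon number. Call its distribution $P_s(m)$. The post-selected amplitude is
\begin{equation}
A(s)=\sum_mP_s(m)\,W_{mm}.
\label{eq:A}
\end{equation}
The vector $c^k|x\rangle$ is a sum of $\binom sk$ orthonormal states, each with coefficient $k!N^{-k/2}$. With $(s)_k=s(s-1)\cdots(s-k+1)$, its squared norm gives
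\begin{equation}
\sum_mP_s(m)\binom mk=\frac{(s)_k}{N^k}\le1 .
\label{eq:mom}
\end{equation}
Expand $h(s)=\sum_{k=0}^Kh_k\,(s)_k$ and define
\[
f_m=\sum_{k=0}^Kh_kN^k\binom mk .
\]
Then $\sum_mP_s(m)f_m=h(s)$ exactly. We show next that $f_m$ can be truncated at $m=M$, and then realise the truncated sequence optically.

Let $H$ be the maximum of $|h(z)|$ on the circle $|z|=5N$. Interpolate $h$ at $0,\Delta,\dots,K\Delta$, where $\Delta=\lfloor N/K\rfloor\ge N/2K$. Lagrange's formula gives
\[
H\le2\Big(\frac{6N}{\Delta}\Big)^K\sum_{i=0}^K\frac1{i!(K-i)!}\le\frac{2(24K)^K}{K!}\le2\cdot66^K .
\]
The $h_k$ are divided differences, so
\[
|h_k|=\bigg|\frac1{2\pi i}\oint_{|z|=5N}\frac{h(z)\,dz}{z(z-1)\cdots(z-k)}\bigg|\le\frac{H}{(4N)^k}.
\]
Therefore $|f_m|\le H(5/4)^m$. Eq.~(\ref{eq:mom}) gives $\sum_mP_s(m)(7/4)^m\le\sum_k(3/4)^k=4$. It follows that
\begin{equation}
\sum_{m>M}P_s(m)|f_m|\le4H(5/7)^M\le\epsilon/2,
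\label{eq:tail}
\end{equation}
where we used $(7/5)^{13}>66$ and $(7/5)^3>e$.

Since $f_0=h(0)\neq0$, we may factorise
\[
\sum_{m=0}^Mf_mz^m=\mu\prod_{l=1}^M(\xi_l+\zeta_lz),
\]
with $\mu>0$ and $\max(|\xi_l|,|\zeta_l|)=1$. Constant factors are included if the degree is below $M$. By Jensen's formula, each $\ln|\xi_l+\zeta_lz|$ averages to zero on the unit circle. Hence
\begin{equation}
\mu\le\sum_{m=0}^M|f_m|\le5H(5/4)^M\le(7/4)^M,
\label{eq:mu}
\end{equation}
the last step following from Eq.~(\ref{eq:tail}).

Prepare a laser mode $\ell$ in the coherent state of amplitude $\sqrt M$. With counter modes $\kappa_1,\dots,\kappa_M$, apply
\begin{align}
c^\dagger&\to\frac1{\sqrt{3M}}\sum_l\zeta_l\kappa_l^\dagger+\cdots,\nonumber\\
\ell^\dagger&\to\frac{c^\dagger}{\sqrt3}+\frac1{3\sqrt M}\sum_l\xi_l\kappa_l^\dagger+\cdots,
\end{align}
where the dots denote dump modes. The squared moduli of the displayed coefficients sum to at most $7/9$. They therefore form a contraction, which extends to a passive interferometer with vacuum in its other inputs. When the dumps are empty, $m$ photons in $c$ produce the state
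\[
\frac{e^{-M/2}}{\sqrt{m!}}\Big(\frac{\sum_l\zeta_l\kappa_l^\dagger}{\sqrt{3M}}\Big)^m
e^{\sqrt{M/3}\,c^\dagger+\frac13\sum_l\xi_l\kappa_l^\dagger}\,|\mathrm{vac}\rangle .
\]
Project onto one photon in every counter and $m$ photons in $c$. The set $\Lambda$ of counters reached by the input photons occurs in $m!$ orders, and the projection on $c$ contributes $(M/3)^{m/2}/\sqrt{m!}$. For $m\le M$ we obtain
\[
W_{mm}=\frac{e^{-M/2}}{3^M}\sum_{|\Lambda|=m}\prod_{l\in\Lambda}\zeta_l\prod_{l\notin\Lambda}\xi_l=\frac{f_m}{\mu\,(9e)^{M/2}},
\]
while $W_{mm}=0$ for $m>M$.

Set $p=(9e)^{-M}\mu^{-2}$. Eqs.~(\ref{eq:A}) and (\ref{eq:tail}) give $|A(s)/\sqrt p-h(s)|\le\epsilon/2$ for every $s$. The diagonal operator $\tilde U$ with entries $A(s)/\sqrt p$ is thus within $\epsilon$ of $U_\theta$. Finally $9e(7/4)^2<75$, so Eq.~(\ref{eq:mu}) proves Eq.~(\ref{eq:M}).

For the converse, suppose that any operator $W$ on mode $c$ with $\|W\|\le1$ yields the \textsc{ts} with parameters $p$ and $\epsilon$. Newton's expansion gives $W_{mm}=\sum_k\omega_k\binom mk$ with $|\omega_k|\le2^k$. By Eq.~(\ref{eq:mom}), $A(s)=\sum_k\omega_k(s)_k/N^k$. For $s\le N/4$ the $k$th term has modulus at most $2^{-k}$. Truncate at degree $D=\lceil\log_2(1/(\epsilon\sqrt p))\rceil$ and call the result $A_D$. Then $(1-\mathrm{Re}\,A_D/\sqrt p)/2$ is within $\epsilon$ of $\delta_{s,0}$ for $s=0,\dots,\lfloor N/4\rfloor$. When $\ln(1/\epsilon)=o(N)$, the quoted degree bound gives $D=\Omega(\sqrt{N\ln(1/\epsilon)})$, and hence $\ln(1/p)=\Omega(\sqrt{N\ln(1/\epsilon)})$.

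\end{document}
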